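\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\Rc}{\check R}

\title{Integrable junctions of higher spin six vertex chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semi-infinite integrable spin chains joined at a vertex with a finite-dimensional
internal space, and ask when a higher local conservation law survives. We show that one
local charge, of any order, imposes two algebraic equations on the operator which transmits
signals through the vertex. We analyse these equations for Hermitian, spin conserving
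junctions without strictly localized excitations. In this case a leg which carries the
charge either decouples, or forms a reflectionless line with exactly one other leg. For the
six vertex chains of arbitrary spin, including the XXZ chain, we then construct an
$L$-operator for this line and prove that it is a Yang-Baxter impurity. In particular,
there are no integrable branch points and no partially reflecting integrable defects.
When the transmission operator is non-degenerate, branching and reflection are excluded
without Hermiticity or any symmetry.
\end{abstract}

\section{Introduction}

There are two standard ways to interrupt an integrable spin chain and keep it integrable.
One can end the chain with a solution of the reflection equation \cite{Che,Skl}. For the
higher spin six vertex model such $K$-matrices were found explicitly by Mangazeev and Lu
\cite{ML}. One can also insert an $L$-operator into the transfer matrix \cite{AJ}, which
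gives an impurity without backscattering \cite{EPR}. Both are special cases of a
\emph{junction}, where several half-infinite chains share one boundary. It is natural to
ask whether any other junction is integrable. For free fermions the answer is yes, since
any quadratic junction is solvable. For interacting chains the expected answer is no.

This expectation goes back to Delfino, Mussardo and Simonetti \cite{DMS}. They considered
relativistic theories with diagonal scattering and showed that a defect can both reflect
and transmit only if $S=\pm1$. Castro-Alvaredo, Fring and G\"ohmann \cite{CFG} extended
this to non-diagonal scattering. They needed an additional commutativity assumption for
defects with internal states and left the general case open. Both arguments start from
postulated factorization equations, and other postulates lead to other conclusions
\cite{MRS}.

On the lattice one can start from the Hamiltonian instead. Shiraishi \cite{Shi} introduced
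a method for excluding local charges by examining their longest and next-to-longest terms.
Hokkyo \cite{Hok1} turned it into a general test for periodic chains with sufficiently
non-degenerate bonds, and applied it to the XXZ chain in a non-uniform field. For
homogeneous Hermitian chains the Reshetikhin condition is now known to imply infinitely
many charges \cite{Hok2} and the Yang-Baxter equation \cite{SSI}. To our knowledge there
has been no classification of integrable defects or junctions with an arbitrary vertex.

In this paper we obtain such a classification for Hermitian junctions with a conserved
spin and no strictly localized excitations, up to the boundary problem for a single
half-line. The number of legs, the dimension of the vertex and the range of the
interaction are arbitrary. We assume only that \emph{one} higher local charge exists. We
prove that a leg carrying this charge either splits off, or belongs to a decoupled line
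with a defect which can be moved by local unitary transformations. Such defects are often
called topological \cite{Sei}. For the higher spin six vertex chains we prove that the
defect always comes from a solution of the $RLL$ relation. The use of two leading orders
in Section 5 follows the idea of \cite{Shi,Hok1}. The main new ingredients are the Leibniz
rule \eqref{leib} for the transmission operator and the consequences drawn from it.

The plan of the paper is the following. In Section 2 we define junctions and state the
main theorem. In Section 3 we check its assumptions for the higher spin chain. In
Section 4 we introduce the transmission operator, and in Section 5 we derive equations for
it. Section 6 treats the non-degenerate case and Section 7 the case of a conserved spin.
In Section 8 we construct the $L$-operator. Two facts from linear algebra are proved in
Appendix A.

\section{Junctions and local charges}

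A \emph{leg} is a chain with sites $j=1,2,\ldots$, a site space $V$ of dimension $d\ge2$
and a bond operator
\begin{equation}\label{bond}
h=\sum_{\mu=0}^{d^2-1}A_\mu\otimes B_\mu\in E\otimes E,\qquad E=\End V.
\end{equation}
Here $B_0=1,B_1,\ldots$ is a basis of $E$, and the first factor is the site nearer to the
vertex. We always assume two conditions.
\begin{itemize}
\item[(i)] The bond has \emph{full rank}: the operators $1$ and $A_\mu$, $\mu\ge1$, form a
basis of $E$.
\item[(ii)] The Reshetikhin condition holds: for some $X\in E\otimes E$,
\begin{equation}\label{resh}
[h_{12}+h_{23},[h_{12},h_{23}]]=X_{23}-X_{12}.
\end{equation}
\end{itemize}
Condition (ii) holds whenever $h$ comes from a regular $R$-matrix with the difference
property \cite{KS}. Condition (i) says that the chain is interacting. For the XYZ chain it
means $J_xJ_yJ_z\ne0$.

A \emph{junction} consists of finitely many legs, possibly different, and a
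finite-dimensional vertex space $W$. Its Hamiltonian is
\begin{equation}\label{ham}
H=H_W+\sum_a\Big(g_a+\sum_{j\ge1}h^a_{j,j+1}\Big),\qquad g_a=(\pi_a\otimes1)(h^a).
\end{equation}
Here $H_W\in\End W$, the operator $g_a$ acts on $W$ and the first site of the leg $a$, and
$\pi_a:E_a\to\End W$ is any linear map with $\pi_a(1)=1$. By (i), every operator on
$W\otimes V_a$ is uniquely the sum of such a $g_a$ and an operator on $W$. So \eqref{ham}
covers every interaction of finite range near the vertex, once finitely many sites are
included in $W$.

We write $x=\ad H$ for the action of $H$ on local operators. A \emph{local charge} is a
locally finite sum $Q$ of terms of bounded range such that $y=\ad Q$ commutes with $x$.
Translation invariance is not required. The \emph{degree} of $Q$ on a leg is the least $n$
such that, far along this leg, $Q$ is a sum of terms acting on $n+1$ consecutive sites.
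The Hamiltonian has degree one. We are interested in charges of degree at least two.

One Hamiltonian has many descriptions of the form \eqref{ham}. We can always \emph{absorb}
the first site of a leg into $W$. Conversely, suppose that $\pi_a$ is an algebra
homomorphism whose image commutes with the images of the other $\pi_b$. Then
$W=W'\otimes V_a$ and $g_a$ is an ordinary bond, so we can \emph{release} a site to the
leg $a$. We call a pair of legs $a,c$ \emph{transparent} if the step ``absorb a site from
$c$ and release a site to $a$'' can be repeated indefinitely, and so can the opposite step.
In this case the leg $a$ and its released sites form a copy of the homogeneous chain on
$\mathbb Z$, with exactly the homogeneous dynamics. Thus no measurement made on one leg
can detect the vertex.

By a \emph{$U(1)$ junction} we mean the following. The spaces $W$ and $V_a$ are Hilbert
spaces graded by a non-negative integer weight, and in each of them the weight zero
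subspace is spanned by one vector $|0\rangle$. All terms of \eqref{ham} are Hermitian and
preserve the total weight. Finally, excitations can hop:
\begin{itemize}
\item[(iii)] In an orthonormal weight basis of $V$, the matrix
$\langle k,0|h|0,l\rangle$, $k,l\ne0$, is invertible.
\end{itemize}
A site in the state $|0\rangle$ is called empty. Let $\cF$ be the space of finite linear
combinations of configurations with finitely many non-empty sites. After subtracting
constants, $H$ acts on $\cF$ and annihilates the vacuum. A \emph{dark state} is an
eigenvector of $H$ in $\cF$ which is not proportional to the vacuum. Bound states with
exponential tails are not dark.

\medskip\noindent{\bf Theorem.} {\it Consider a $U(1)$ junction without dark states.
Suppose that some local charge has degree at least two on the leg $a$. Then
$W=W_1\otimes W_2$ and $H=H_1+H_2$, where one of the following holds.
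\begin{itemize}
\item[\rm(R)] $H_1$ acts on $W_1$ and the leg $a$ only.
\item[\rm(T)] $H_1$ acts on $W_1$, the leg $a$ and one other leg $c$, and this pair is
transparent.
\end{itemize}
In both cases $H_2$ acts on $W_2$ and the remaining legs.

Suppose that in the case {\rm(T)} both legs are higher spin chains \eqref{hJ}. Then they
are the two halves of one such chain. There is a meromorphic operator
$L(u):W_1\otimes V\to V\otimes W_1$, regular and invertible at $u=0$, with
\begin{equation}\label{RLL}
\Rc_{12}(v-u)L_{23}(v)L_{12}(u)=L_{23}(u)L_{12}(v)\Rc_{23}(v-u).
\end{equation}
The Hamiltonian $H_1$ is the logarithmic derivative at $u=0$ of the transfer matrix with
$L(u)$ inserted at the vertex, and all higher logarithmic derivatives are local charges.}
\medskip

There are no dark states if, for example, $W$ is the product of the end sites of the
legs, with an arbitrary interaction between them. Indeed, by (iii) the outermost
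excitation on a leg can always move one step further. Some assumption of this kind is
necessary. A static two-level system can switch one bond of the Heisenberg chain on and
off. This junction has a charge of degree three and is of neither type.

\section{The higher spin six vertex chain}

Let $q>0$ and let $V$ be the unitary $U_q(sl_2)$-module of spin $J/2$, with the weight
basis $|0\rangle,\ldots,|J\rangle$. Let $P_k$ be the orthogonal projector onto spin $k$ in
$V\otimes V$. The braid form of the $R$-matrix is \cite{Jim}
\begin{equation}\label{Rc}
\Rc(u)=\sum_{k=0}^J\ \prod_{l=k+1}^J\frac{z-q^{2l}}{1-zq^{2l}}\;P_k,\qquad
z=e^{-\kappa(q-q^{-1})u},
\end{equation}
where $\kappa\ne0$ is real. It gives the Hermitian bond
\begin{equation}\label{hJ}
h=\Rc'(0)=\kappa\sum_{k=0}^J\ \sum_{l=k+1}^J\frac{q^l+q^{-l}}{[l]}\;P_k,\qquad
[l]=\frac{q^l-q^{-l}}{q-q^{-1}}.
\end{equation}
The case $q=1$ is understood as a limit. For $J=1$ this is the XXZ chain with
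$\Delta=(q+q^{-1})/2$.

Let $\bar R(\lambda)$ be the symmetric $R$-matrix of \cite{Man,ML} with both weights equal
to $J$, and let $\mathcal P$ be the permutation. For $z=\lambda^2$, the matrix
$\mathcal P\bar R(\lambda)$ differs from \eqref{Rc} by invertible diagonal one-site
factors. We need three formulas from Section 3 of \cite{ML}:
\begin{gather}
\mathcal P\bar R(\lambda)\mathcal P=\bar R(\lambda),\qquad
\bar R(\lambda)^{k,0}_{k,0}=q^{-kJ}\frac{(\lambda^{-2};q^2)_k}{(\lambda^{-2}q^{-2J};q^2)_k},
\label{ML1}\\
f(\lambda)\bar R_{12}(\lambda)=U_1\bar R^{\,t_1}_{21}\big((q\lambda)^{-1}\big)U_1^{-1},
\qquad f(\lambda)=q^{-J^2}\frac{(\lambda^2q^2;q^2)_J}{(\lambda^2q^{2-2J};q^2)_J},
\label{ML2}
\end{gather}
where $U$ is a constant invertible matrix.

The second formula in \eqref{ML1} has a simple zero at $\lambda=1$ for $1\le k\le J$. This
gives (iii). To check (i), regard $\Rc(u)\in E\otimes E$ as a $d^2\times d^2$ matrix. It
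has rank one at $u=0$. Taking the Schur complement, we see that (i) holds if its inverse
has only a simple pole there. Up to invertible factors this matrix is
$\bar R^{\,t_1}(\lambda)$. By \eqref{ML2} and $\Rc(u)\Rc(-u)=1$, its inverse is conjugate
to $\bar R(q\lambda)/f(1/(q\lambda))$. At $\lambda=1$ the numerator is regular by
\eqref{Rc}, and the denominator has a simple zero. This proves (i). The same zeros and
poles persist in the rational limit.

Reversing the chain replaces $q$ by $q^{-1}$. By the first formula in \eqref{ML1}, this
changes $h$ by a difference of one-site terms, which cancels in the sum over bonds. So the
orientation of a leg is immaterial.

Conditions (i)--(iii) also hold for the XXZ chain with any real $\Delta\ne0$, and for the
$SU(d)$ chain $h=\mathcal P$. The first part of the theorem applies to these legs as well.

\section{The transmission operator}

In Sections 4--6 we assume only (i) and (ii). Fix two legs $a\ne c$. We write $h^a$ as in
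\eqref{bond}, and $h^c=\sum_\nu C_\nu\otimes D_\nu$ with $D_0=1$. Let $H_0$ be obtained
from $H$ by removing $g_a$, $g_c$ and all bonds of these two legs, and put $x_0=\ad H_0$.
Let $m_0$ be the least integer for which
\begin{equation}\label{tdef}
t(A,C)=[x_0^{m_0}\pi_a(A),\pi_c(C)],\qquad A\in E_a,\quad C\in E_c,
\end{equation}
is not identically zero. We call $t$ the \emph{transmission operator}. It vanishes if $A$
or $C$ is a scalar. If no such integer exists, we put $m_0=\infty$.

Let $\mathcal B_a$ be the algebra generated by $\pi_a(E_a)$ and the operators on the leg
$a$, and define $\mathcal B_c$ in the same way. For $O\in\mathcal B_a$ and
$O'\in\mathcal B_c$ consider the formal series $G(O,O')=[e^{sx}O,O']$. We claim that
\begin{equation}\label{dyson}
G(O,O')=[e^{sx_0}O,O']+O(s^{m_0+1}).
\end{equation}
Indeed, by the Leibniz rule $[e^{s_1x_0}O,e^{s_2x_0}O']$ vanishes to order $m_0$ in
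$(s_1,s_2)$. Expand $e^{sx}$ in the Dyson series in $H-H_0$, whose terms lie in
$\mathcal B_a$ or $\mathcal B_c$. Each correction to $G$ is an integral of a nested
commutator which starts with $O$ and ends with $O'$. The first commutator with an element
of $\mathcal B_c$ gives the order $m_0$, and the integration gives at least one more.

In particular, $x_0$ can be replaced by $x$ in \eqref{tdef}, and $G=0$ if $m_0=\infty$.
When $m_0<\infty$ we say that the two legs \emph{communicate}. With $\partial=d/ds$ we have
\begin{equation}\label{Gx}
G(xO,O')=\partial G(O,O'),\qquad G(O,xO')=(x-\partial)G(O,O').
\end{equation}
Apply these relations and \eqref{dyson} to an operator on the first site of $a$ or of $c$.
We find that absorbing this site increases $m_0$ by one and replaces $t(A,C)$ by
\begin{equation}\label{ext}
\sum_\mu t(A_\mu,C)\otimes[B_\mu,A]\qquad\text{or}\qquad
-\sum_\nu t(A,C_\nu)\otimes[D_\nu,C],
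\end{equation}
respectively. By (i) these expressions are not identically zero.

Let $t_{ij}$ be the transmission operator after absorbing $i$ sites of $a$ and $j$ sites
of $c$. Define
\begin{equation}
\Theta=\Theta_{11}=\sum_{\mu,\nu}t(A_\mu,C_\nu)\otimes B_\mu\otimes D_\nu,\qquad
\Theta_{i+1,j}=[\Theta_{ij},h^a_{i,i+1}],\qquad
\Theta_{i,j+1}=[\Theta_{ij},h^c_{j,j+1}].
\end{equation}
Then $t_{ij}(A,C)=(-1)^j[[\Theta_{ij},A],C]$. Suppose that $O$ acts on the sites $\ge i$
of $a$, and $O'$ on the sites $\ge j$ of $c$. Formula \eqref{dyson} for the enlarged vertex
gives
\begin{equation}\label{Glead}
G(O,O')=(-1)^j\frac{s^m}{m!}\,[[\Theta_{ij},O],O']+O(s^{m+1}),\qquad m=m_0+i+j.
\end{equation}

\section{Equations for the transmission operator}

Suppose that $a$ and $c$ communicate, and that a local charge has degree $n\ge2$ on $a$.
We will show that it has the same degree on $c$, and that in every description of the
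junction
\begin{equation}\label{leib}
\begin{aligned}
t(AA',C)&=\pi_a(A)\,t(A',C)+t(A,C)\,\pi_a(A'),\\
t(A,CC')&=\pi_c(C)\,t(A,C')+t(A,C)\,\pi_c(C'),
\end{aligned}
\end{equation}
\begin{equation}\label{evol}
\Xi:=[H_0+\tfrac12g_a+\tfrac12g_c,\Theta]-\omega\Theta\equiv0
\end{equation}
for some $\omega\in\mathbb C$. The sign $\equiv$ in \eqref{evol} means equality modulo
operators acting trivially on the first site of $a$ and operators acting trivially on the
first site of $c$. Taking the coefficients of $B_\mu\otimes D_\nu$ in \eqref{evol}, we see
that $[H_0,t(A,C)]$ is a linear combination of operators
\begin{equation}\label{comb}
t(A,C),\quad \pi_a(A')t(A'',C),\quad t(A'',C)\pi_a(A'),\quad
\pi_c(C')t(A,C''),\quad t(A,C'')\pi_c(C').
\end{equation}

\paragraph{The charge on one leg.}
Fix a leg, write $h_j=h_{j,j+1}$, and let $\cA_j$ be the algebra of local operators on the
sites $\ge j$. Here $j$ is always large. Put $\g=E/\mathbb C1$, so that
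$\cA_j/\cA_{j+1}=\g\otimes\cA_{j+1}$. A linear map has \emph{order} $k$ if it sends each
$\cA_j$ to $\cA_{j-k}$. Its \emph{symbol} is the induced map of the quotients. The map $x$
has order one. Its symbol acts on the first tensor factor by
\begin{equation}\label{rho}
\rho:\g\to\g\otimes E,\qquad \rho(A)=\sum_\mu A_\mu\otimes[B_\mu,A],
\end{equation}
and is injective by (i). By \eqref{resh}, the map $w=x^2-\ad\sum_k[h_k,h_{k+1}]$ commutes
with $x$ on $\cA_j$. It has order one, because the Jacobi identity gives
\begin{equation}\label{w}
wO=\Big[h_{j-1}+2\sum_{k\ge j}h_k,\,[h_{j-1},O]\Big]\pmod{\cA_j},\qquad O\in\cA_j.
\end{equation}

Let the charge have degree at most $n$ on this leg, where $n\ge2$. We claim that
\begin{equation}\label{yexp}
y=\alpha\Big(x^n-\frac n2\,x^{n-2}w\Big)+\alpha'x^{n-1}+(\text{a map of order }n-2)
\end{equation}
with constants $\alpha,\alpha'$, and that $\alpha\ne0$ exactly when the degree is $n$.

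The symbol of $y$ is the commutator with the term of $Q$ on the sites $j-n,\ldots,j$. It
acts only on the first tensor factor and commutes with $\rho$. By Appendix A it equals
$\alpha\rho^n$. It vanishes exactly when these terms of $Q$ are sums of shorter terms.

Hence $\tilde y=y-\alpha(x^n-\frac n2x^{n-2}w)$ has order $n-1$, and it commutes with $x$.
Let us compute $\tilde yO$ modulo $\cA_{j-n+2}$. A term of $x^nO$ which survives contains
the $n-1$ bonds $h_{j-1},\ldots,h_{j-n+1}$ and one more bond. Put $H'=\sum_{k>j}h_k$. The
terms whose extra bond belongs to $H'$ add up to $n\rho^{n-1}[H',O]$. By \eqref{w}, the
corresponding part of $x^{n-2}wO$ is $2\rho^{n-1}[H',O]$. These two parts cancel in
$\tilde y$. All other surviving terms, including those of $y$, involve only the sites
$\le j+1$. So the symbol $\sigma$ of $\tilde y$ acts on the first two tensor factors, and
$\sigma\rho$ acts on the first one. By Appendix A,
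$\rho\sigma=\sigma\rho=\alpha'\rho^n$. Since $\rho$ is injective,
$\sigma=\alpha'\rho^{n-1}$. This proves \eqref{yexp}.

\paragraph{Far from the vertex.}
Let $n$ now be the larger of the degrees on $a$ and $c$. Place $A$ at the site $i$ of $a$
and $C$ at the site $j$ of $c$, with $i,j$ large. Put $G=G(A,C)=O(s^m)$. Since $y$ is a
derivation commuting with $x$,
\[
G(yA,C)+G(A,yC)=yG=O(s^m).
\]
We substitute \eqref{yexp} on both legs and use \eqref{Gx} and \eqref{Glead}. Modulo
$s^{m-n+2}$ we get
\begin{align*}
0={}&\alpha_a\partial^nG-\tfrac n2\alpha_a\partial^{n-2}G(wA,C)+\alpha_a'\partial^{n-1}G\\
&+\alpha_c(x-\partial)^nG-\tfrac n2\alpha_c(x-\partial)^{n-2}G(A,wC)
+\alpha_c'(x-\partial)^{n-1}G.
\end{align*}
The order $s^{m-n}$ gives $\alpha_a+(-1)^n\alpha_c=0$. So both constants are non-zero and
the two degrees agree. In the next order we can divide by $n\alpha_a$, and all dependence
on the charge is reduced to a constant $\omega$:
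\begin{equation}\label{next}
x[[\Theta_{ij},A],C]-\tfrac12[[\Theta_{i-1,j},wA],C]-\tfrac12[[\Theta_{i,j-1},A],wC]
=\omega[[\Theta_{ij},A],C].
\end{equation}
The operator $\Theta_{i-1,j}$ commutes with $A$ and with $h^a_i$. Therefore \eqref{w} gives
\[
\tfrac12[\Theta_{i-1,j},wA]=[h^a_{i-1}+h^a_i,[\Theta_{ij},A]]
-\tfrac12[[h^a_{i-1},\Theta_{ij}],A].
\]
The same formula holds on $c$. Substituting both into \eqref{next}, we obtain
$[[\Xi,A],C]=0$ for the vertex with $i-1$ and $j-1$ absorbed sites. Thus \eqref{evol}
holds for every sufficiently large vertex.

\paragraph{Descent to the vertex.}
Let $\Xi'$ be the operator \eqref{evol} after one site of $a$ is absorbed. We show that
$\Xi'\equiv0$ implies $\Xi\equiv0$ and the first relation in \eqref{leib}. By induction
and the symmetry between $a$ and $c$, this will prove \eqref{leib} and \eqref{evol}.

Put $h=h^a_{12}$. By the Jacobi identity,
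\begin{equation}\label{desc}
\Xi'=[\Xi,h]+\tfrac12\big([g_a,[\Theta,h]]+[\Theta,[g_a,h]]+[h,[\Theta,h]]\big).
\end{equation}
Take the coefficient of $D_\nu$, $\nu\ge1$. This replaces $\Theta$ by
$\sum_\mu t(A_\mu)\otimes B_\mu$, where $t(A)=t(A,C_\nu)$, and $\Xi$ by an operator
$\Xi_\nu$. Now apply $t$ to the first tensor factor of \eqref{resh}, written for the sites
$0,1,2$. Since $t(1)=0$, the right side becomes trivial on the site 2. So in \eqref{desc}
we may replace $[h,[\Theta,h]]$ by $-(t\otimes1\otimes1)[h_{01},[h_{01},h]]$. Expanding in
the basis on the site 2 and using (i), we see that $\Xi'\equiv0$ means
\begin{equation}\label{desc2}
[\Xi_\nu,A]+\frac12\sum_{\mu,\mu'}e(A_\mu,A_{\mu'})\otimes
\big(B_\mu B_{\mu'}A-2B_\mu AB_{\mu'}+AB_\mu B_{\mu'}\big)=0
\end{equation}
for all $A$ on the site 1, where
\[
e(A,A')=\pi_a(A)t(A')+t(A)\pi_a(A')-t(AA').
\]
The maps $A\mapsto B_\mu AB_{\mu'}$ are linearly independent. Those with $\mu,\mu'\ge1$
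occur in \eqref{desc2} only in the middle term of the sum. Hence $e(A_\mu,A_{\mu'})=0$ for
$\mu,\mu'\ge1$. Since $e$ also vanishes when one argument is $1$, we get $e=0$. Then
\eqref{desc2} says that $\Xi_\nu$ is trivial on the site 1, as required.

\paragraph{Two exchange relations.}
The obstruction to releasing a site to the leg $a$ is
\[
F(A,A')=\pi_a(A)\pi_a(A')-\pi_a(AA').
\]
Expanding $t(AA'A'',C)$ by \eqref{leib} in the two possible ways, we find
\begin{equation}\label{exF}
F(A,A')\,t(A'',C)=t(A,C)\,F(A',A'').
\end{equation}

Next suppose that $a$ also communicates with a third leg $b$. Let $t'$ be the transmission
operator from $a$ to $b$, and let $m'$ be its exponent in \eqref{tdef}. We first absorb
sites of $b$ until $\pi_b(E_b)$ commutes with all $t(A,C)$. Then we absorb more than $m'$
sites of $c$. We claim that now
\begin{equation}\label{ext3}
t'(A,B)\,t(A',C)+t(A,C)\,t'(A',B)=0,\qquad B\in E_b.
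\end{equation}
Put $Y_k=x^k\pi_b(B)$. For $k<m'$ this operator commutes with $\pi_a(E_a)$ and
$\pi_c(E_c)$, so by induction $Y_{k+1}=x_0Y_k$. We have
$[Y_{k+1},t]=x_0[Y_k,t]-[Y_k,x_0t]$. By \eqref{comb} and induction, $Y_k$ commutes with
all $t(A,C)$ for $k\le m'$. Finally, $t'(A,B)=(-1)^{m'}[\pi_a(A),Y_{m'}]$. So the
commutator of the first relation \eqref{leib} with $Y_{m'}$ is \eqref{ext3}.

\section{A non-degenerate case}

Consider the matrix $T$ with the operator entries $t_{\mu\nu}=t(A_\mu,C_\nu)$,
$\mu,\nu\ge1$, and the matrix $T^t$ obtained by transposing these indices. We call $t$
\emph{non-degenerate} if both are invertible. We will prove the following statement, in
which $H$ need not be Hermitian or have any symmetry.

\emph{If $t$ is non-degenerate and some local charge has degree at least two on $a$, then
the legs $a$ and $c$ communicate with no other leg and form a transparent pair.}

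By \eqref{ext}, absorbing a site multiplies $T$ and $T^t$ by matrices of the form
$([X_\mu,Y_\nu])$, where $X_\mu$ and $Y_\nu$ are two bases of $\g$. Up to constant
invertible factors, such a matrix is the split Casimir operator of $sl_d$ in the product
of the adjoint and vector representations. Its eigenvalues belong to $\{1,-1,-d\}$. So
non-degeneracy does not depend on the description of the junction.

Both \eqref{exF} and \eqref{ext3} have the form $Z_\mu t_{\mu'\nu}=t_{\mu\nu}Z'_{\mu'}$.
Put $U_\sigma=\sum_\mu(T^{-1})_{\sigma\mu}Z_\mu$. Then
$U_\sigma t_{\mu'\nu}=\delta_{\sigma\nu}Z'_{\mu'}$. Choosing $\nu\ne\sigma$ and using the
inverse of $T^t$, we get $U_\sigma=0$. Hence $Z=0$. For \eqref{ext3} this contradicts
$t'\ne0$, so there is no third leg. For \eqref{exF} it gives $F=0$. After absorbing a site
of $c$ we can therefore release a site to $a$, and the argument can be repeated. The same
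holds with $a$ and $c$ interchanged.

As an example, let the junction be a tree of spins with at least two legs, a bond of full
rank on every edge, and arbitrary one-site terms on finitely many sites. For any two legs
only the path between them contributes to \eqref{tdef}. So $T$ is a product of matrices
$([X_\mu,Y_\nu])$, one for each site of the path, and $t$ is non-degenerate. Suppose there
is a charge of degree at least two on $a$. Then there are only two legs and $\pi_a$ is
multiplicative. The operator $\pi_a(A)$ is a scalar plus a sum of traceless terms
$\pi^{(i)}(A)$, one on each inner neighbour of the first site. With two such neighbours,
$F(A,A)$ would contain the non-zero term $2\pi^{(1)}(A)\otimes\pi^{(2)}(A)$. Hence there
is one neighbour, and it is the released site. By induction, \emph{the tree is a
homogeneous chain, up to a change of basis at each site}.

In particular, neither XYZ chains nor exclusion processes with two non-zero hopping rates
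have a higher charge on a star, or in the presence of one slow bond. For an unbranched
chain this is close to the results of \cite{Hok1}.

\section{Junctions with a conserved spin}

For a general vertex $t$ can be degenerate. In this section we consider a $U(1)$ junction
without dark states and prove the first part of the theorem.

We first note that the vertex is \emph{irreducible}: a graded subspace of $W$ which
contains $|0\rangle$ and is invariant under $H_W$ and all $\pi_a(A)$ coincides with $W$.
Indeed, its orthogonal complement is also invariant. If it were non-zero, its lowest
weight component, with all legs empty, would be invariant under $H$ and would contain a
dark state.

\paragraph{The vacuum amplitude.}
Under the assumptions of Section 5, we claim that
\begin{equation}\label{tau}
\tau=\langle0|t(A_+,C_-)|0\rangle\ne0
\end{equation}
for some $A_+$ which raises the weight by $k>0$ and some $C_-$ which lowers it by $k$.

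We may assume that $t$ acts only on $W$, by absorbing sites of the other legs. By
\eqref{ext}, taking the vacuum expectation on an absorbed site of $a$ replaces the
argument $A$ by
\[
\epsilon(A)=\sum_\mu A_\mu\langle0|[B_\mu,A]|0\rangle
=\sum_{l\ne0}\big(A_{l0}\,a_l-A_{0l}\,a_l^*\big),\qquad
a_l=\sum_\mu A_\mu\langle0|B_\mu|l\rangle.
\]
The operator $a_l$ raises the weight, and $(a_l)_{k0}=\langle k,0|h|0,l\rangle$. By (iii),
$\epsilon$ is invertible on its image $E_a^\circ$, which is spanned by the $a_l$ and
$a_l^*$. The same holds on $c$. For $A\in E_a^\circ$, $C\in E_c^\circ$ and configurations
$\phi,\psi$, the number
\[
K_{A,C}(\phi,\psi)=(-1)^j\langle\phi|t_{ij}(\epsilon^{-i}A,\epsilon^{-j}C)|\psi\rangle
\]
is therefore independent of $i,j$ when they are large. These kernels span a
finite-dimensional space $\cK$. It is not zero: by Appendix A, for any non-scalar $A,C$
and large $i,j$, the matrix elements of $t_{ij}(A,C)$ on the absorbed sites span all the
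operators $t(A',C')$.

Let $p$ be the least sum of the weights of $\phi$ and $\psi$ for which some $K\in\cK$ is
non-zero. Let $\cK_p$ consist of the restrictions of the kernels to such pairs. Suppose
that a site of $a$ or $c$ is empty in both $\phi$ and $\psi$, while some further site is
not. The vacuum expectation on the empty site returns the argument of $t$ to $E^\circ$. So
$K(\phi,\psi)$ is a combination of values of kernels on the pair with all further sites
emptied. This pair has smaller weight, so these values vanish. On the other legs $t$ acts
as the identity, and minimality shows that they are empty. Hence the kernels in $\cK_p$
are supported on the first $p$ sites. They are operators of finite rank on $\cF$.

Now evaluate \eqref{comb} for $t_{ij}$ between $\phi$ and $\psi$, with $i,j$ large. The
operator $H_0$ acts on these configurations as $H$. In the terms with $\pi_a$, the argument
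$C$ remains in $E_c^\circ$, and the vacuum expectation on the last two absorbed sites of
$a$ returns the first argument to $E_a^\circ$. The terms with $\pi_c$ are similar. We
conclude that $[H,\cK_p]\subset\cK_p$.

So the sum of the images of the operators in $\cK_p$ is a finite-dimensional
$H$-invariant subspace of $\cF$. The same is true for their adjoints. There are no dark
states, so both subspaces are spanned by the vacuum, and $p=0$. The spaces $E^\circ$ are
spanned by operators of non-zero weight, and $t(A,C)^*=\pm t(A^*,C^*)$. This proves
\eqref{tau}.

\paragraph{Absence of branching.}
Suppose that $a$ communicates with both $c$ and $b$. In addition to \eqref{tau} we have
$\tau'=\langle0|t'(A'_+,B_-)|0\rangle\ne0$, with $A_+'$ of weight $k'>0$. Take the vacuum
expectation of \eqref{ext3} with $B=B_-$ and $C=C_-$.

If $k=k'$, we can choose $A=A'=A_+=A_+'$ generic of this weight, and we get
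$2\tau\tau'=0$. If $k>k'$, take $A=A_+$ and $A'=A_+'$. Then $t(A'_+,C_-)$ annihilates the
vacuum, and we get $\tau\tau'=0$. If $k<k'$, take $A=A'_+$ and $A'=A_+$. Then
$t'(A_+,B_-)$ annihilates the vacuum, with the same result. This is a contradiction.

So $a$ communicates with at most one leg $c$. In that case the charge has degree at least
two on $c$, so $c$ communicates only with $a$.

\paragraph{Splitting of the vertex.}
Let $I=\{a\}$ or $I=\{a,c\}$ accordingly. Consider the algebra generated by all $x^mO$
with $O$ on the legs in $I$, and the similar algebra for the other legs. These algebras
commute. Each is the product of all operators on its own legs and a graded $*$-subalgebra
of $\End W$. We call these subalgebras $M_1$ and $M_2$. The algebra $M=M_1M_2$ contains
all $\pi_b(E_b)$ and is invariant under $\ad H_W$. By irreducibility, $M|0\rangle=W$.

The commutant $M'\subset\End W$ is invariant under $x$. So $M'|0\rangle$, with empty legs,
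is invariant under $H$ and is spanned by the vacuum. Since $M|0\rangle=W$, it follows that
$M'=\mathbb C$. Hence $W=W_1\otimes W_2$ with $M_i=\End W_i$. The commutators with $H_W$
and with the weight preserve both factors. Therefore $H=H_1+H_2$, and $H_1$ is again a
$U(1)$ junction without dark states. In the case $I=\{a,c\}$ it has the same transmission
operator, which satisfies \eqref{leib} and \eqref{comb}.

\paragraph{Absence of reflection.}
We now work with the junction $H_1$ with two legs and show that $F=0$. We have
$\langle0|t(A_+,C_-)=\tau\langle0|$ and $\langle0|\pi_a(A_+)=0$. Using \eqref{exF} twice,
\[
\tau^2\langle0|F(A,A')=\langle0|F(A_+,A_+)\,t(A,C_-)\,t(A',C_-)=0,
\]
because $F(A_+,A_+)$ raises the weight. Let $\mathcal C\subset W_1^*$ be spanned by
$\langle0|$ multiplied by arbitrary products of the operators $t(A,C)$. By \eqref{exF}
again, $\mathcal CF(A,A')=0$.

It remains to show that $\mathcal C=W_1^*$. By \eqref{leib},
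\[
\tau\langle0|\pi_a(A)=\langle0|t(A_+A,C_-),\qquad
t(A',C)\pi_a(A)=t(A'A,C)-\pi_a(A')t(A,C).
\]
Induction on the length of the product gives $\mathcal C\pi_a(A)\subset\mathcal C$. The
same argument with the adjoint of \eqref{tau} gives
$\mathcal C\pi_c(C)\subset\mathcal C$. Finally, $\langle0|H_W$ is proportional to
$\langle0|$, so \eqref{comb} gives $\mathcal CH_W\subset\mathcal C$. By irreducibility
$\mathcal C=W_1^*$, and hence $F=0$.

Thus $\pi_a$ is a graded $*$-homomorphism. We can absorb a site of $c$ and release a site
to $a$ by a unitary map which preserves the weight. The new description satisfies the same
assumptions, so the step can be repeated. By symmetry the pair $a,c$ is transparent.

\section{Construction of the $L$-operator}

We keep the transparent junction $H_1$, drop the subscript, and assume that both legs are
chains \eqref{hJ}. Put $a$ on the left and $c$ on the right. Moving the vertex, we obtain
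for each $k\in\mathbb Z$ a description with \emph{left} sites $\le k$, a vertex $W^{(k)}$
and \emph{right} sites $>k$, where $W^{(0)}=W$. The number
$\dim W^{(k)}=(d_c/d_a)^k\dim W$ is an integer for all $k$, so $d_a=d_c$. Neighbouring
descriptions are related by unitary maps
\begin{equation}\label{move}
V\otimes W^{(k)}\to W^{(k-1)}\otimes V.
\end{equation}

Let $\cF_0$ be the space of finite configurations on $\mathbb Z$. Define
$\Omega_a:\cF_0\to\cF$ by placing a configuration on the left sites, with the vertex empty
and moved far to the right. Define $\Omega_c$ similarly using the right sites. Each map
intertwines $H$ with the homogeneous Hamiltonian of the corresponding leg. We claim that
\begin{equation}\label{sep}
\text{no non-zero vector of $\cF$ is orthogonal to $\Omega_a\cF_0$, or to $\Omega_c\cF_0$.}
\end{equation}
The vectors orthogonal to $\Omega_a\cF_0$ form a graded space, invariant under $H$ and
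under all operators on the left sites. In its lowest weight component all left sites are
empty. Any finite set of such vectors lies in $W^{(k)}$ for large $k$. So this component
has dimension at most $\dim W$, and it would contain a dark state. The case of $\Omega_c$
is the same.

The same count shows that, in weight one, the closures of both images have finite
codimension. So the two legs have the same one-particle band
\[
\frac{\kappa}{[J]}\big(q^J+q^{-J}-2\cos\theta\big),\qquad\theta\in\mathbb R.
\]
This band determines $\kappa$, and $q$ up to inversion. By Section 3 both legs are halves
of one chain. We denote its Hamiltonian on $\cF_0$ by $\mathsf H$.

\paragraph{The scattering matrix.}
For configurations $\phi,\psi$ put $S(\phi,\psi)=\langle\Omega_c\phi|\Omega_a\psi\rangle$.
This is the amplitude for the empty vertex, moved from right to left by \eqref{move}, to
turn $\psi$ into $\phi$ and to end up empty. Let $\min\psi$ and $\max\psi$ be the extreme
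occupied sites. The matrix $S$ has three properties.
\begin{itemize}
\item[(a)] It preserves the weight and commutes with $\mathsf H$.
\item[(b)] It vanishes unless $\min\phi\le\min\psi$ and $\max\phi\le\max\psi$.
\item[(c)] Cut the configurations between $k$ and $k+1$. Then
$S(\phi,\psi)=l(\phi_L,\psi_L)\,r(\phi_R,\psi_R)$, where $r\in W^{(k)}$ and $l$ is a
functional on $W^{(k)}$. The vectors $r(\emptyset,\psi_R)$ span $W^{(k)}$, and the
functionals $l(\phi_L,\emptyset)$ span its dual.
\end{itemize}
The spanning statements follow from \eqref{sep}. They say that the matrix product
representation of $S$ is minimal, and below we use the standard uniqueness argument for
such representations (see \cite{FNW}).

Replace the vertex by $V$ and the maps \eqref{move} by $\Rc(u)$. The same construction
gives the usual transfer matrix $\mathsf A(u)$ of the homogeneous chain, which satisfies
(a) and (b). The products
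\[
S_1=S\,\mathsf A(u),\qquad S_2=\mathsf A(u)\,S
\]
correspond to the composite vertices $V\otimes W^{(k)}$ and $W^{(k)}\otimes V$. They also
satisfy (a) and (b). At $u=0$ each composite vertex is the original one with a site
absorbed, so (c) holds by \eqref{sep}. Hence (c) holds over the field of meromorphic
functions of $u$, where we now work. We will prove that $S_1=S_2$.

Suppose not, and let $n\ge1$ be the least weight in which $\beta=S_1-S_2$ is non-zero. Fix
a cut. In weights below $n$ the pairings $l_i(\phi_L,\emptyset)\,r_i(\emptyset,\psi_R)$
agree for $i=1,2$. By (c) there is a unique invertible map $L$ on these weights with
$Lr_2(\emptyset,\psi_R)=r_1(\emptyset,\psi_R)$ and
$l_1(\phi_L,\emptyset)L=l_2(\phi_L,\emptyset)$. Pairing with the spanning families, we get
\begin{equation}\label{Ldef}
L\,r_2(\phi_R,\psi_R)=r_1(\phi_R,\psi_R),\qquad l_1(\phi_L,\psi_L)\,L=l_2(\phi_L,\psi_L)
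\end{equation}
whenever $\psi_R$ and $\phi_L$ have weights below $n$. So in weight $n$ we have
$\beta(\phi,\psi)=0$ if $\psi_L$ and $\phi_R$ are both non-empty for some cut. This means
that $\max\phi-\min\psi\le0$ on the support of $\beta$.

Choose a pair of weight $n$ in the support with the largest value of $\max\phi-\min\psi$.
Let $\phi^+$ be obtained by moving the content of the last occupied site of $\phi$ one
step to the right. Consider the entry $(\phi^+,\psi)$ of $\mathsf H\beta=\beta\mathsf H$.
By maximality and (iii), the left side is a non-zero multiple of $\beta(\phi,\psi)$. Only
one configuration $\psi^+$ can contribute to the right side. It is obtained by moving the
whole content of the first occupied site of $\psi$ onto the next site. So
$(\phi^+,\psi^+)$ is again an extremal pair. Repeating this step, we reach an extremal pair
in which $\psi$ occupies a single site $j$. In particular, $n\le J$.

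To exclude this case we use formal eigenfunctions in weight $n$,
\[
\mathsf H\chi=\zeta^{-1}\chi,\qquad \chi(\psi)=\zeta^{\max\psi}\eta(\psi),
\]
where $\eta(\psi)$ is a power series in $\zeta$. The equation reads
$\eta(\psi)=\gamma(\psi)\eta(\psi^-)+O(\zeta)$. Here $\psi^-$ is obtained by moving the
content of the last occupied site one step to the left, and $\gamma(\psi)$ is a matrix
element of $\mathsf H$. For one-site configurations $\gamma\ne0$ by (iii). For all other
configurations $\psi^-$ has smaller diameter than $\psi$. So in each order in $\zeta$ we
can solve first for the one-site configurations, with one free constant, and then by
induction on the diameter. Thus $\chi$ exists and is unique up to a scalar series, and we
can take $\eta|_{\zeta=0}\ne0$ on one-site configurations.

By (b), the series $S\chi$ and $\mathsf A(u)\chi$ are well defined and have the same form
as $\chi$. By (a) and uniqueness, both are multiples of $\chi$. Hence $\beta\chi=0$. On the
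other hand, for our extremal pair every $\psi'$ with $\beta(\phi,\psi')\ne0$ has
$\min\psi'\ge j$. So the coefficient of $\zeta^j$ in $(\beta\chi)(\phi)$ is
$\beta(\phi,\psi)\,\eta(\psi)|_{\zeta=0}\ne0$. This contradiction proves that $S_1=S_2$.

\paragraph{The Yang-Baxter equation.}
Now \eqref{Ldef} holds in all weights. For $k=0$ it defines
$L(u):W\otimes V\to V\otimes W$. This operator is regular and invertible at $u=0$, because
both families $r_1$ and $r_2$ span at this point.

Consider the composite vertices made of $W$ and two copies of $V$ with parameters $u$ and
$v$, in any order. Each order has its own vectors $r(\phi_R,\psi_R)$. By \eqref{Ldef},
exchanging $W$ with an adjacent $V$ by means of $L$ sends these vectors to those of the new
order. Exchanging two adjacent copies of $V$ by means of $\Rc(v-u)$ does the same, by the
Yang-Baxter equation and $\Rc|0,0\rangle=|0,0\rangle$. So the two sides of \eqref{RLL}
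agree on all vectors $r\in W\otimes V\otimes V$. These vectors span at $u=v=0$ by
\eqref{sep}, and therefore for generic $u,v$. This proves \eqref{RLL}.

Finally, define the transfer matrix $\mathsf T(u)$ of the junction. An empty auxiliary
space $V$ enters from the right, passes the sites by $\Rc(u)$ and the vertex by $L(u)$,
and leaves empty on the left. We regard it as a power series in $u$ acting on $\cF$. The
first relation in \eqref{Ldef} says that
\[
\mathsf T(u)\,\Omega_a=\Omega_a\,\mathsf A(u).
\]
The operator $\mathsf T(0)^{-1}\mathsf T(u)$ is an ordered product of local factors of the
form $1+O(u)$. So the coefficients of $\mathsf T(u)^{-1}\mathsf T'(u)=\sum_mu^mQ_m$ are
sums of terms of bounded range. Far from the vertex they are the usual charges of the
homogeneous chain. The operators $Q_0-H$ and $[H,Q_m]$ vanish on $\Omega_a\cF_0$. Their
adjoints preserve $\cF$, so they vanish identically by \eqref{sep}. This completes the
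proof of the theorem.

\section{Conclusion}

We have shown that one higher conservation law determines the structure of a Hermitian,
spin conserving junction without dark states. If the charge has degree at least two on
every leg, the junction is a disjoint union of half-lines and transparent lines. For the
higher spin six vertex chains the transparent lines are Yang-Baxter impurities. Factorized
scattering was not assumed, and the vertex could have any finite number of internal
states. This gives a lattice form of the no-go theorem of \cite{DMS,CFG}, extended to
branch points.

Several questions remain. We did not classify the half-lines in the case (R). This is the
ordinary boundary problem, where integrable examples come from $K$-matrices such as those
of \cite{ML}. We considered only strictly local charges, so quasi-local ones are not
excluded. Finally, the equations \eqref{leib} and \eqref{evol} hold for every vertex, but
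for a degenerate transmission operator we analysed them using the vacuum and Hermiticity.
It would be interesting to remove these assumptions, in particular for the XYZ chain and
for stochastic junctions with particle reservoirs.

\appendix
\section{}

Here we prove the two facts about the map \eqref{rho} which were used in Sections 5 and 7.
For $Z\in sl_d$ define $M_Z\in\End\g$ by applying the functional $\Tr(Z\,\cdot)$ to the
second factor of $\rho$. Identify $\g$ with $sl_d$. By (i), $M_Z=\xi\circ\ad Z$ for a
fixed invertible map $\xi$. Let $\cM_k$ be the span of the products of $k$ such operators.

\emph{First, $\cM_k=\End\g$ for all large $k$.} This is the injectivity property of a
matrix product state (compare \cite{SPWC}).

Let $\mathfrak s$ be a non-zero proper subspace of $sl_d$, and put
$\mathfrak s'=[\mathfrak s,sl_d]$. Let $P$ and $P'$ be the orthogonal projectors onto
these subspaces. For an orthonormal basis $Z_i$, both $\sum_i(\ad Z_i)^*\ad Z_i$ and
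$\sum_i\ad Z_i(\ad Z_i)^*$ equal the same scalar $c_2>0$. In the Hilbert-Schmidt norm,
\[
c_2\dim\mathfrak s=\sum_i\|P'(\ad Z_i)P\|^2\le\sum_i\|P'\ad Z_i\|^2=c_2\dim\mathfrak s'.
\]
Equality would give $P'\ad Z=(\ad Z)P$ for all $Z$ and, by taking adjoints,
$P\ad Z=(\ad Z)P'$. Then $P$ commutes with products of two operators $\ad Z$. Since
$sl_d=[sl_d,sl_d]$, it commutes with every $\ad Z$ and is a scalar, which is impossible.
So $\dim\mathfrak s'>\dim\mathfrak s$. It follows that $\cM_kv=\g$ for all $v\ne0$ and
$k\ge d^2$.

Fix such a $k$ and take $Y\in\cM_k$ of maximal rank. By maximality, $\cM_k$ maps $\ker Y$
into the image of $Y$. Hence $Y$ is invertible. The dimension of $\cM_{jk}$ is therefore
non-decreasing in $j$ and stabilizes. For large $j$ we get
$\cM_{2jk}=Y^j\cM_{jk}=\cM_{jk}Y^j$, so $Y^{-j}\cM_{jk}$ is an algebra. It acts
irreducibly, and by Burnside's theorem it is $\End\g$. Since $\cM_1\g=\g$, the same holds
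for all longer products.

\emph{Second, suppose that linear maps $\Phi_j:\g\to\g\otimes E^{\otimes n}$ satisfy
$\rho\Phi_j=\Phi_{j-1}\rho$ for all large $j$, with every map acting on the factor $\g$.
Then $\Phi_j=\alpha\rho^n$ for all large $j$, with a constant $\alpha$.}

Indeed, $\rho^{n+k}\Phi_j=\Phi_{j-n-k}\rho^{n+k}$. Apply a functional $\varphi$ to the $n$
factors $E$ which are created first, a functional $\varphi'$ to the $n$ factors created
last, and arbitrary functionals to the $k$ factors between them. By the first statement,
for large $k$ we obtain
\[
\rho^n(\varphi')\,Y\,\Phi_j(\varphi)=\Phi_{j-n-k}(\varphi')\,Y\,\rho^n(\varphi)
\qquad\text{for all }Y\in\End\g.
\]
This means that $\rho^n\otimes\Phi_j=\Phi_{j-n-k}\otimes\rho^n$, so
$\Phi_j=\alpha_j\rho^n$. The original relation then gives $\alpha_j=\alpha_{j-1}$.

\begin{thebibliography}{99}
\bibitem{Che} I.~V.~Cherednik, Factorizing particles on a half-line and root systems,
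Theor. Math. Phys. {\bf 61} (1984) 977.
\bibitem{Skl} E.~K.~Sklyanin, Boundary conditions for integrable quantum systems,
J. Phys. A {\bf 21} (1988) 2375.
\bibitem{ML} V.~V.~Mangazeev and X.~Lu, Boundary matrices for the higher spin six vertex
model, Nucl. Phys. B {\bf 945} (2019) 114665.
\bibitem{AJ} N.~Andrei and H.~Johannesson, Heisenberg chain with impurities (an integrable
model), Phys. Lett. A {\bf 100} (1984) 108.
\bibitem{EPR} H.-P.~Eckle, A.~Punnoose and R.~A.~R\"omer, Absence of backscattering at
integrable impurities in one-dimensional quantum many-body systems,
arXiv:cond-mat/9512139.
\bibitem{DMS} G.~Delfino, G.~Mussardo and P.~Simonetti, Statistical models with a line of
defect, Phys. Lett. B {\bf 328} (1994) 123.
\bibitem{CFG} O.~A.~Castro-Alvaredo, A.~Fring and F.~G\"ohmann, On the absence of
simultaneous reflection and transmission in integrable impurity systems,
arXiv:hep-th/0201142.
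\bibitem{MRS} M.~Mintchev, E.~Ragoucy and P.~Sorba, Scattering in the presence of a
reflecting and transmitting impurity, Phys. Lett. B {\bf 547} (2002) 313.
\bibitem{Shi} N.~Shiraishi, Proof of the absence of local conserved quantities in the XYZ
chain with a magnetic field, EPL {\bf 128} (2019) 17002.
\bibitem{Hok1} A.~Hokkyo, Rigorous test for quantum integrability and nonintegrability,
arXiv:2501.18400.
\bibitem{Hok2} A.~Hokkyo, Integrability from a single conservation law in quantum spin
chains, arXiv:2508.20713.
\bibitem{SSI} M.~Sanatani, N.~Shiraishi and F.~Ishii, A simple necessary and sufficient
condition for Yang-Baxter integrability, arXiv:2607.29660.
\bibitem{Sei} S.~Seifnashri, Lieb-Schultz-Mattis anomalies as obstructions to gauging
(non-on-site) symmetries, arXiv:2308.05151.
\bibitem{KS} P.~P.~Kulish and E.~K.~Sklyanin, Quantum spectral transform method. Recent
developments, Lecture Notes in Phys. {\bf 151} (1982) 61.
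\bibitem{Jim} M.~Jimbo, A $q$-difference analogue of $U(\mathfrak g)$ and the Yang-Baxter
equation, Lett. Math. Phys. {\bf 10} (1985) 63.
\bibitem{Man} V.~V.~Mangazeev, On the Yang-Baxter equation for the six-vertex model,
Nucl. Phys. B {\bf 882} (2014) 70.
\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~F.~Werner, Finitely correlated states on
quantum spin chains, Commun. Math. Phys. {\bf 144} (1992) 443.
\bibitem{SPWC} M.~Sanz, D.~P\'erez-Garc\'ia, M.~M.~Wolf and J.~I.~Cirac, A quantum version
of Wielandt's inequality, IEEE Trans. Inform. Theory {\bf 56} (2010) 4668.
\end{thebibliography}

\end{document}
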